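\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathsf P}
\newcommand\Sym{\mathfrak S}
\newcommand\one{\mathbf 1}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\const{\operatorname{const}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Img{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
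\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Universality of the Gamma kernel]{Universality of the Gamma kernel and a converse to the quasi-invariance theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski conjectured that the Gamma kernel is a universal microscopic limit of Christoffel--Darboux kernels of discrete orthogonal polynomials. We prove this in the following form.

Theorem: Suppose that the ratios of consecutive values of the weights converge, after normalization, to a polynomial, as they do for analytic families of weights. Then every local limit which is frozen on neither half-line is a discrete sine measure or a Gamma kernel measure. Nothing is assumed about the number of particles or the equilibrium measure.

We also give explicit conditions on the weights which force convergence to the Gamma kernel. The main ingredient is a description of all measures having the Radon--Nikod\'ym derivatives that Olshanski found for the Gamma kernel measure. The ergodic ones form a one-parameter family of determinantal measures.
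\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Preliminaries: two problems}\label{0-1}
Let $\Z'=\Z+\frac12$, and let $\Conf(\Z')$ be the compact space of all subsets $X\subseteq\Z'$. Points of $X$ are called particles and the other sites are called holes. A weight $W\ge0$ on $\Z'$ with finite moments and an integer $k$ define an \emph{orthogonal polynomial ensemble}. This is the probability measure on $k$-point sets given by
$$
P(X)=\const\cdot\prod_{x,y\in X,\ x<y}(y-x)^2\prod_{x\in X}W(x).
$$
It is determinantal. Its correlation kernel is the Christoffel--Darboux kernel $\sqrt{W(x)W(y)}\sum_{j<k}\pi_j(x)\pi_j(y)$, where the $\pi_j$ are the orthonormal polynomials.

Throughout, $P_N$ is a sequence of such ensembles, with weights $W_N$, kernels $K_N$, and arbitrary numbers of particles. We assume that each site lies in the support of $W_N$ for large $N$, and we put
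$$
r_N(n)=W_N(n+\tfrac12)/W_N(n-\tfrac12),\qquad n\in\Z .
$$

\begin{problem}\label{P1}
\emph{Which measures can occur as weak limits of the $P_N$ when the weights are regular?}
\end{problem}

Call $n\in\Z$ \emph{addable} for $X$ if $n-\frac12\in X$ and $n+\frac12\notin X$. Call it \emph{removable} if $n-\frac12\notin X$ and $n+\frac12\in X$. In both cases $n$ is a \emph{corner}. A configuration is \emph{two-sided} if it has infinitely many corners on each half-line. A limit of the $P_N$ is determinantal with a symmetric kernel, so its tail $\si$-algebra is trivial \cite{Ly}. Hence the property of being two-sided, and that of having infinitely many corners, each hold with probability $0$ or $1$. We apply these terms to the measure as well.

Inside a band of the equilibrium measure, and for analytic weights, the limit is the discrete sine measure. This was proved by Baik, Kriecherbauer, McLaughlin and Miller \cite{BKMM}. Borodin and Olshanski \cite{BO05} found a different two-sided limit, the Gamma kernel measure, in several exactly solvable models. They conjectured that it is universal for discrete orthogonal polynomials in a suitable regime, which was left unspecified; see \cite[\S0.2]{Ol11}.

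The second problem concerns the group $\Sym$ of finitary permutations of $\Z'$. It is generated by the transpositions $\si_n$ of $n-\frac12$ and $n+\frac12$. Olshanski \cite{Ol11} proved that the Gamma kernel measure is $\Sym$-quasi-invariant and computed its Radon--Nikod\'ym derivatives. Bufetov \cite{Bu} extended this to projection kernels of integrable form. These results lead from a measure to its derivatives, and one may ask for the opposite direction.

\begin{problem}\label{P2}
\emph{Which measures have the same Radon--Nikod\'ym derivatives as the Gamma kernel measure?}
\end{problem}

For translation-invariant log-gases on the real line, related uniqueness questions are treated in \cite{KM}, \cite{DHLM}, \cite{As}, \cite{BH}. We know of no earlier answer to Problem \ref{P2}, and of no universality theorem for the Gamma kernel.

\subsection{The Gamma kernel measure and its deformation}\label{0-2}
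A pair $(z,z')$ is \emph{admissible} if the polynomial
$$
w_{z,z'}(n)=(n+z)(n+z')
$$
is positive on $\Z$. Put $b=z+z'$. With $w=w_{z,z'}$, define the Jacobi matrix
$$
(D_{z,z'}f)(x)=\sqrt{w(x+\tfrac12)}\,f(x+1)+\sqrt{w(x-\tfrac12)}\,f(x-1)-(2x+b)f(x).
$$
It is essentially selfadjoint in $\ell^2(\Z')$, and its spectrum is purely continuous and equal to $\R$. The \emph{Gamma kernel} is the matrix of the spectral projection $\one(D_{z,z'}>0)$; see \cite{Ol08}, \cite[\S1.4]{Ol11}. We need all the projections
$$
K^E_{z,z'}=\one(D_{z,z'}>E),\qquad E\in[-\infty,+\infty].
$$
Denote the corresponding determinantal measures by $P^E_{z,z'}$. Thus $P^0_{z,z'}$ is the Gamma kernel measure (the underlined measure of \cite{Ol11}). On a half-line, projections of this kind give the discrete Laguerre ensembles of \cite{BO17}.

A configuration $X$ is \emph{sparse} if $\sum|x|^{-1}<\infty$, the sum being taken over the symmetric difference of $X$ and $\Z'_-=\{x\in\Z':x<0\}$. Olshanski's derivatives are explicit functions on the set of sparse configurations; we recall them in Example \ref{ex-z}.

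\subsection{The main results}
Consider the following local condition on the weights: there are constants $\kappa_N>0$ such that
\begin{equation}\label{R}
r_N(n)/\kappa_N\to w(n)\qquad\text{for every }n\in\Z .
\end{equation}

\begin{mainthm}
Let $P_N\to P$ weakly.

{\rm(i)} Assume \eqref{R} with a monic polynomial $w$. If $P$ is two-sided, then either $w=1$ and $P$ is a discrete sine measure, or $w=w_{z,z'}$ with $(z,z')$ admissible and $P$ is the Gamma kernel measure $P^0_{z,z'}$.

{\rm(ii)} Assume \eqref{R} with a monic polynomial $w$ which is positive on $\Z$. If $P$ has infinitely many corners but is not two-sided, then $w=w_{z,z'}$ and $P=P^E_{z,z'}$ for some real $E\ne0$.

In {\rm(i)} and {\rm(ii)} the kernels $K_N$ converge entrywise to the discrete sine kernel or to $K^E_{z,z'}$, respectively with $E=0$ or $E\neq0$.

{\rm(iii)} Every measure $P^E_{z,z'}$ with $E\in\R$ occurs as such a limit. If $P=P^E_{z,z'}$, then \eqref{R} holds with $w=w_{z,z'}$.
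\end{mainthm}

So the regime of the Gamma kernel is that in which two zeros of $r_N$ stay at a finite distance from the point of observation. For analytic weights, condition \eqref{R} holds automatically along subsequences.

\begin{corA}
Let $r_N(n)=\phi^+_N(n/L_N)/\phi^-_N(n/L_N)$, where $L_N\to\infty$ and the $\phi_N^\pm$ are holomorphic in a fixed disc about $0$. Assume that $\phi^\pm_N\to\phi^\pm\not\equiv0$ uniformly, and that $\phi^+(0)$ and $\phi^-(0)$ do not both vanish. Then every two-sided limit point of $(P_N)$ is a discrete sine measure, a Gamma kernel measure, or the mirror image of a Gamma kernel measure.
\end{corA}

The next theorem has hypotheses on the weights only.

\begin{thmB}
Let $(z,z')$ be admissible. In each of the following cases $K_N$ converges entrywise to the Gamma kernel.

{\rm(i)} The support of $W_N$ is $\Z'\cap(-N,N')$, where $N'\to\infty$. There are $N+k_N$ particles, with $k_N$ bounded, and
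\begin{equation}\label{sub}
r_N(n)=\frac{w_{z,z'}(n)}{(n+N)^2}\,\xi_N(n),\qquad 0<\xi_N(n)\le1,\qquad \lim_{N\to\infty}\xi_N(n)=1 .
\end{equation}

{\rm(ii)} There are $N$ particles on $\Z'\cap(-N,\ell N)$, where $\ell>0$, and
$$
W_N(x)=\frac{\Gamma(x+z+\frac12)\Gamma(x+z'+\frac12)}{\Gamma(x+N+\frac12)^2}\,e^{-NV(x/N)} .
$$
Here $V$ is continuous on $[-1,\ell]$ and nondecreasing near $0$, with $V'(0)=0$ and $sV(s)>0$ for $s\ne0$.
\end{thmB}

In (i), no regularity of $\xi_N$ is required and the convergence is only pointwise. Problem \ref{P2} has the following answer.

\begin{thmC}
A probability measure on sparse configurations is quasi-invariant, with the Radon--Nikod\'ym derivatives of $P^0_{z,z'}$, if and only if it is a mixture of the measures $P^E_{z,z'}$, $E\in\R$. These measures are ergodic and pairwise disjoint, and they have infinitely many corners. Only $P^0_{z,z'}$ is two-sided.
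\end{thmC}

Finally, a microscopic perturbation of the weight does not lead out of the Gamma family. It renormalizes the parameters and multiplies the measure by an explicit density.

\begin{thmD}
Assume \eqref{R} with an arbitrary positive function $w$ such that $w(n)=n^2+bn+O(1)$. Up to order, there is a unique admissible pair with
\begin{equation}\label{renorm}
z+z'=b,\qquad \sin\pi z\,\sin\pi z'=\pi^2w(0)\prod_{n\ge1}\frac{w(n)w(-n)}{n^4}.
\end{equation}
Put $g(x)=\prod_{n<x}w(n)/w_{z,z'}(n)$. Then every two-sided limit point of $(P_N)$ equals $\const\cdot\Psi\,P^0_{z,z'}$, where
$$
\Psi(X)=\prod_{x\in X,\ x>0}g(x)\prod_{x\notin X,\ x<0}g(x)^{-1}.
$$
\end{thmD}

We do not treat endpoints of the support of the weight. Also, when the equilibrium measure has bands elsewhere, the Main Theorem identifies the limit once it is known to be two-sided, but Theorem B does not decide whether it is.

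\subsection{Scheme of proof}
A limit of the $P_N$ remembers the distant particles through one positive number, which we call the \emph{mark}. A marked configuration is the same as a meromorphic function $G$ with interlacing integer zeros and poles. For Young diagrams this is Kerov's function \cite{Ke}. Limits of ensembles satisfy a Gibbs relation expressed through the residues of $G$ and $1/G$. Informally, the proof then consists of three claims.

\begin{claim}
\emph{If $w$ grows at least like $n^2$, a Gibbs measure with infinitely many corners lives on sparse configurations. If $w$ grows like $n^4$ or faster, there is no such measure.}
\end{claim}

\begin{claim}
\emph{If $w$ is constant or quadratic, the square root of a Gibbs measure is a ground state of free fermions whose one-particle Hamiltonian is a Jacobi matrix.}
\end{claim}

The reason is a sum rule for the residues. It turns a non-local Hamiltonian, whose terms are nonnegative and annihilate the state, into a local one.

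\begin{claim}
\emph{Such a ground state is a Fermi sea. For quadratic $w$, it is frozen on one half-line unless the Jacobi matrix is $-D_{z,z'}$ and the Fermi level is $0$.}
\end{claim}

Several ideas are borrowed. The passage from a quasi-invariant measure to a state on the fermion algebra is Olshanski's \cite{Ol20}. Writing a reversible measure as the ground state of a sum of nonnegative terms goes back to Rokhsar and Kivelson \cite{RK}. The algebraic notion of ground state is the one in \cite{BR}. Identity \eqref{nek} below is a form of Nekrasov's equation \cite{BGG}.

\subsection{Organization of the paper}
Section \ref{1} introduces Gibbs measures. Sections \ref{2}, \ref{3} and \ref{4} are devoted to the three claims. Section \ref{5} proves parts (i) and (ii) of the Main Theorem and Corollary A. Section \ref{6} proves Theorems B and C and part (iii) of the Main Theorem. Section \ref{7} proves Theorem D.

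\section{Marked configurations and Gibbs measures}\label{1}

\subsection{The Kerov function}
A \emph{marked configuration} is a point $\om=(X,c)$ of the locally compact space $\Om=\Conf(\Z')\times(0,\infty)$. Let $[X]$ be the union of the intervals $[x-\frac12,x+\frac12]$, $x\in X$. For $\Img u>0$ set
$$
G_\om(u)=c\,\exp\int_{[X]}\Bigl(\frac1{u-t}+\frac t{1+t^2}\Bigr)dt .
$$
Then $|G_\om(i)|=c$ and $-\pi\le\arg G_\om\le0$. The function $G=G_\om$ extends to a real meromorphic function on $\C$. Its poles are the addable integers, its zeros are the removable integers, and all of them are simple.

Let $p_n=p_n(\om)$ be the residue of $G$ at $n$, and let $q_n=q_n(\om)$ be minus the residue of $1/G$. These are continuous functions on $\Om$. We have $p_n>0$ if $n$ is addable and $q_n>0$ if $n$ is removable; otherwise they vanish. The Nevanlinna representation reads
\begin{equation}\label{nev}
\begin{aligned}
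G(u)&=-\beta u+\const+\sum_np_n\Bigl(\frac1{u-n}+\frac n{1+n^2}\Bigr),\\
\frac1{G(u)}&=\gamma u+\const-\sum_nq_n\Bigl(\frac1{u-n}+\frac n{1+n^2}\Bigr),
\end{aligned}
\end{equation}
with real constants and $\beta,\gamma\ge0$. As $y\to\infty$, we have $G(iy)=-\beta iy+o(y)$ and $1/G(iy)=\gamma iy+o(y)$. Moreover,
\begin{equation}\label{im}
-\Img G(iy)=\beta y+\sum_n\frac{p_ny}{y^2+n^2},\qquad
\Img\frac1{G(iy)}=\gamma y+\sum_n\frac{q_ny}{y^2+n^2}.
\end{equation}

Put $e_x(u)=(u-x+\frac12)/(u-x-\frac12)$. The group $\Sym$ acts on $\Om$ by homeomorphisms as follows: it permutes the sites, multiplies $G$ by $e_x$ for each site $x$ that becomes occupied, and divides $G$ by $e_x$ for each site that is vacated. In particular, if $m$ is addable for $\om$, then
\begin{equation}\label{flip}
G_{\si_m\om}(u)=G_\om(u)\,\frac{(u-m)^2}{(u-m)^2-1},\qquad q_m(\si_m\om)=\frac1{p_m(\om)} .
\end{equation}
For $|n-m|\ge2$, this move multiplies $p_n$, and divides $q_n$, by
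\begin{equation}\label{far}
1+\frac1{(n-m)^2-1}.
\end{equation}
The numbers $\beta$ and $\gamma$ are $\Sym$-invariant.

\begin{lemma}\label{sparse}
The following are equivalent: {\rm(a)} $X$ is sparse; {\rm(b)} $y|G(iy)|$ is bounded as $y\to\infty$; {\rm(c)} $\al:=\sum p_n<\infty$ and $G(u)=\sum p_n/(u-n)$. In this case $iyG(iy)\to\al$, $\gamma=1/\al$, and
\begin{equation}\label{prod}
G(u)=\frac\al u\prod_{x\in X,\ x>0}e_x(u)\prod_{x\notin X,\ x<0}e_x(u)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The equivalence of (b) and (c) is a standard consequence of \eqref{nev}. Let $\chi=\one_{[X]}-\one_{(-\infty,0)}$, so that $t\chi(t)\ge0$. Then
$$
\log\frac{y|G(iy)|}{c}=\int\chi(t)\Bigl(\frac t{1+t^2}-\frac t{y^2+t^2}\Bigr)dt .
$$
By monotone convergence, this is bounded as $y\to\infty$ if and only if $X$ is sparse. In that case the product in \eqref{prod} converges and tends to $1$ as $u\to i\infty$. The remaining assertions follow.
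\end{proof}

On sparse configurations $\al$ is $\Sym$-invariant. The mark with $\al=1$ will be called \emph{canonical}.

\subsection{Gibbs measures}
\begin{definition}
Let $w\ge0$ be a function on $\Z$. A probability measure $\PP$ on $\Om$ is \emph{$w$-Gibbs} if
\begin{equation}\label{gibbs}
w(n)\,\EE[p_n\cdot F\circ\si_n]=\EE[q_nF]
\end{equation}
for all $n\in\Z$ and all Borel functions $F\ge0$.
\end{definition}

Taking $F$ equal to $1$, $1/q_n$ and $q_n$ on the set where $n$ is removable, we get
\begin{equation}\label{mom}
\begin{gathered}
w(n)\,\EE p_n=\EE q_n,\qquad w(n)\,\EE p_n^2=\PP(n\text{ is removable}),\\
\EE q_n^2=w(n)\,\PP(n\text{ is addable}).
\end{gathered}
\end{equation}

For $w>0$, the definition says that $\PP$ is $\Sym$-quasi-invariant and that the Radon--Nikod\'ym derivative for $\si_n$ equals $w(n)p_n^2$ where $n$ is addable. Such a measure is a mixture of ergodic $w$-Gibbs measures. Indeed, the ergodic components of a quasi-invariant measure have the same Radon--Nikod\'ym cocycle \cite{GS}.

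\begin{example}\label{ex-ope}
Take an orthogonal polynomial ensemble with weight $W$, and let $r(n)=W(n+\frac12)/W(n-\frac12)$. Fix $\kappa>0$, and mark $X$ by $G=\kappa^{1/2}\prod_{x\in X}e_x$. Moving a particle from $n-\frac12$ to $n+\frac12$ multiplies the probability by $r(n)p_n^2/\kappa$. Hence \eqref{gibbs} holds with $w=r/\kappa$ for all $n$ such that $W(n\pm\frac12)>0$.

Here $\log c$ is a constant plus $\sum_{x\in X}f(x)$, where $f(x)=\log|e_x(i)|$ is square summable. For a determinantal measure with a symmetric kernel $K$ we have
\begin{equation}\label{var}
\operatorname{Var}\sum_{x\in X}f(x)\le\sum_xf(x)^2K(x,x).
\end{equation}
So the variance of $\log c$ is bounded by an absolute constant.
\end{example}

\begin{example}\label{ex-z}
A \emph{Maya diagram of charge $k$} is a set $\{\la_j-j+\frac12+k\}_{j\ge1}$, where $\la$ is a partition. These are exactly the sparse configurations with finitely many corners. For $k=0$ and the canonical mark, $p_n$ is the Plancherel transition probability \cite{Ke}. Therefore the weights
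$$
\mathsf z(\la)=\Bigl(\frac{\dim\la}{|\la|!}\Bigr)^2\prod_{(i,j)\in\la}w_{z,z'}(j-i)
$$
are multiplied by $w_{z,z'}(n)p_n^2$ when a box of content $n$ is added. The derivatives of \cite[\S3]{Ol11} are the continuous extensions of these ratios to sparse configurations. By \eqref{prod} they equal $w_{z,z'}(n)p_n^2$, computed with the canonical mark. So the measures of Theorem C are precisely the $w_{z,z'}$-Gibbs measures on sparse configurations with $\al=1$.
\end{example}

We shall use three more known facts; see \cite[\S1]{Ol11} and the references there.

\smallskip
(F1) For $0<\xi<1$ we have $\sum_\la\xi^{|\la|}\mathsf z(\la)=(1-\xi)^{-zz'}$. The normalized weights form the \emph{z-measure}.

(F2) The z-measure, viewed on Maya diagrams of charge $0$, is determinantal with kernel $\one(D_{z,z',\xi}>0)$. The matrix $D_{z,z',\xi}$ is obtained from $D_{z,z'}$ by multiplying the off-diagonal entries by $\sqrt\xi$ and replacing the diagonal by $-(1+\xi)x-\xi b$.

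(F3) The Gamma kernel satisfies $K^0_{z,z'}(x,x)\sim C/x$ and $1-K^0_{z,z'}(-x,-x)\sim C/x$ as $x\to+\infty$, with $C>0$.

\section{Behavior at infinity and the sum rule}\label{2}

\begin{lemma}\label{count}
If $\sum p_n<\infty$ and $\sum q_n<\infty$, then $X$ has finitely many corners.
\end{lemma}

\begin{proof}
Let $n$ be addable. Differentiating $1/G$ at $n$ in \eqref{nev} gives
$$
\frac1{p_n}=\gamma+\sum_m\frac{q_m}{(n-m)^2}.
$$
Multiply by $p_n$ and sum over $n$. The number of addable integers is then at most $(\gamma+\sum q_m)\sum p_n$. Addable and removable integers alternate.
\end{proof}

\begin{proposition}\label{growth}
Let $\PP$ be $w$-Gibbs and let $\epsilon>0$.

{\rm(i)} If $w(n)\ge\epsilon(1+n^2)$, then almost surely $X$ is sparse or has finitely many corners.

{\rm(ii)} If $w(n)\ge\epsilon(1+n^4)$, then almost surely $X$ has finitely many corners.

{\rm(iii)} If $w=1$, $\PP$ is ergodic, and $X$ has infinitely many corners, then $\beta=\gamma=0$.
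\end{proposition}

\begin{proof}
{\it Step\/} 1. By \eqref{im}, $c\sum q_n/(1+n^2)\le1$. By \eqref{flip}, $c\circ\si_n\ge c/2$ where $n$ is addable. Apply \eqref{gibbs} with $F=c$, divide by $1+n^2$, and sum over $n$. This gives
$$
\EE\Bigl[c\sum_n\frac{w(n)p_n}{1+n^2}\Bigr]\le2 ,
$$
so the sum is finite almost surely.

{\it Step\/} 2. In case (i) we obtain $\sum p_n<\infty$. Thus
$$
G(u)=-\beta u+C+\sum_n\frac{p_n}{u-n}
$$
with a real $C$. If $\beta=C=0$, then $X$ is sparse by Lemma \ref{sparse}. Otherwise
$$
y\Img\frac1{G(iy)}=\frac{\beta y^2+O(1)}{|G(iy)|^2}
$$
is bounded as $y\to\infty$. Then $\sum q_n<\infty$ by \eqref{im}, and Lemma \ref{count} applies.

{\it Step\/} 3. In case (ii) it remains to consider sparse $X$. Now $\sum n^2p_n<\infty$, so
$$
G(iy)=\frac\al{iy}+\frac{\al_1}{(iy)^2}+O(y^{-3})
$$
with a real $\al_1$. Hence $\Img(1/G(iy))=y/\al+O(1/y)$. Again $\sum q_n<\infty$, and Lemma \ref{count} applies.

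{\it Step\/} 4. In case (iii), $\beta$ and $\gamma$ are constants. If $\gamma>0$, then $|G(iy)|\le1/(\gamma y)$, so $\sum p_n\le1/\gamma$. By \eqref{mom}, $\EE\sum q_n<\infty$ as well, and this contradicts Lemma \ref{count}. The case $\beta>0$ is symmetric.
\end{proof}

Set $V_n=w(n)p_n+q_n$. We shall work in one of two situations:
\begin{itemize}
\item[(S)] $w=1$ and $\beta=\gamma=0$. We then put $A=0$ and $b=0$.
\item[(G)] $w=w_{z,z'}$ and $X$ is sparse. We then put $A=\al+\al^{-1}$.
\end{itemize}
In both, $\sum V_n/(1+n^2)<\infty$.

\begin{proposition}[sum rule]\label{sumrule}
In situations {\rm(S)} and {\rm(G)}, if $m$ is addable for $\om$, then
$$
\sum_n\bigl(V_n(\si_m\om)-V_n(\om)\bigr)=A,
$$
and the series converges absolutely.
\end{proposition}

\begin{proof}
Primes will refer to $\si_m\om$. By \eqref{far}, $|p'_n-p_n|\le Cp_n/n^2$ and $|q'_n-q_n|\le Cq_n/n^2$ for large $|n|$. This gives absolute convergence. By \eqref{flip},
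$$
G'-G=\frac{G}{(u-m)^2-1},\qquad \frac1{G'}-\frac1G=-\frac1{(u-m)^2\,G}.
$$
Put $u=iy$, take imaginary parts, multiply by $y$, and let $y\to\infty$. By \eqref{im} we get
$$
\sum(p'_n-p_n)=-\beta,\qquad\sum(q'_n-q_n)=\gamma .
$$
This settles (S).

In (G) we have $\gamma=1/\al$. The numbers $d_n=p'_n-p_n$ satisfy $\sum n^2|d_n|<\infty$, and on the imaginary axis
$$
\sum_n\frac{d_n}{u-n}=G'-G=\frac{\al+o(1)}{u^3}.
$$
Expanding the left-hand side in powers of $1/u$ gives $\sum d_n=\sum nd_n=0$ and $\sum n^2d_n=\al$. Hence $\sum w(n)d_n=\al$.
\end{proof}

\section{Gibbs measures as ground states}\label{3}

In this section $w>0$, and all Hilbert spaces are real.

\subsection{The state attached to a Gibbs measure}
Let $\La\subset\Z'$ be a finite interval, and let $\La^\circ$ be the set of integers $n$ with $n\pm\frac12\in\La$. The exterior algebra of $\ell^2(\La)$ has an orthonormal basis $v_Y$, $Y\subseteq\La$, where $v_Y$ is the wedge product of the basis vectors taken in increasing order. Let $a_x^*$ and $a_x$ be the creation and annihilation operators. Let $\mathcal A_\La$ be the unital algebra generated by the $a_x^*a_y$ with $x,y\in\La$, and let $\mathcal A=\bigcup\mathcal A_\La$.

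The operator $a_x^*a_y$ moves a particle from $y$ to $x$, with a sign that depends only on the number of particles between $x$ and $y$. So if $\La\subset\La'$, an element of $\mathcal A_\La$ acts on the basis for $\La'$ through $Y\cap\La$ only.

A state $\tau$ on $\mathcal A$ is \emph{quasifree with kernel $K$} if
$$
\tau(a^*_{x_m}\cdots a^*_{x_1}a_{y_1}\cdots a_{y_m})=\det[K(x_i,y_j)]
$$
for all choices of points. Here $K$ is symmetric and $0\le K\le1$. A normalized wedge product of vectors defines a quasifree state, whose kernel is the projection onto their span. Pointwise limits of quasifree states are quasifree.

Fix $\om\in\Om$. Its orbit under the permutations of $\La$ is indexed by the subsets $Y\subseteq\La$ of cardinality $k=|X\cap\La|$. On this orbit $G=G_{\rm out}\prod_{x\in Y}e_x$, where $G_{\rm out}$ does not depend on $Y$ and is finite and nonzero on $\La^\circ$. Let $\pi$ be the $k$-particle ensemble on $\La$ whose weight $W$ has the ratios $w(n)G_{\rm out}(n)^2$. It is the unique probability measure on the orbit such that
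$$
\pi(\si_n\om')=w(n)p_n(\om')^2\,\pi(\om')\qquad\text{for addable }n\in\La^\circ .
$$
Hence the $\pi$ are the conditional measures of any $w$-Gibbs measure on the orbits. By the Vandermonde formula, the unit vector
$$
\psi^\om_\La=\sum_Y\sqrt{\pi(Y)}\,v_Y
$$
is proportional to the wedge product of the functions $x^j\sqrt{W(x)}$, $j<k$.

For $B\in\mathcal A_\La$ put
$$
F_B(\om)=\frac{(B\psi^\om_\La,v_{X\cap\La})}{(\psi^\om_\La,v_{X\cap\La})}.
$$
This function does not change when $\La$ is enlarged. It depends continuously on $\om$ and on finitely many values of $w$. Also,
\begin{equation}\label{FB}
\sum\pi F_B=(B\psi_\La^\om,\psi_\La^\om),\qquad \sum\pi F_B^2\le\|B\|^2 ,
\end{equation}
where the sums run over the orbit. For a $w$-Gibbs measure $\PP$ define
$$
\tau_\PP(B)=\EE F_B=\EE\,(B\psi^\om_\La,\psi^\om_\La).
$$
This is a state on $\mathcal A$. On the diagonal operators it is the expectation with respect to the law of $X$.

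\begin{lemma}\label{qf}
If $\PP$ is ergodic, then $\tau_\PP$ is quasifree. In particular, the law of $X$ is determinantal.
\end{lemma}

\begin{proof}
By \eqref{FB}, $(B\psi^\om_\La,\psi^\om_\La)$ is the conditional expectation of $F_B$ given the orbit. As $\La\uparrow\Z'$, the reverse martingale theorem and ergodicity show that it tends to $\tau_\PP(B)$ almost surely. Applying this to the countably many monomials $B$, we see that $\tau_\PP$ is a pointwise limit of quasifree states.
\end{proof}

\subsection{The ground state inequality}
Define the Jacobi matrix
\begin{equation}\label{h}
(hf)(x)=A\,(x+\tfrac b2)f(x)-\sqrt{w(x+\tfrac12)}\,f(x+1)-\sqrt{w(x-\tfrac12)}\,f(x-1).
\end{equation}
In situations (S) and (G) we have $\sqrt{w(n)}=O(|n|)$. By Carleman's criterion, $h$ and its truncations to half-lines are essentially selfadjoint on finitely supported vectors. In situation (G) with $\al=1$ we have $h=-D_{z,z'}$.

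Let $H_\La=\sum_{x,y\in\La}h(x,y)a_x^*a_y$. For $B\in\mathcal A$, the commutator $[H_\La,B]$ does not depend on $\La$ once $\La$ is large. Denote it by $\delta B$.

\begin{proposition}\label{ground}
Let $\PP$ be $w$-Gibbs. Assume that {\rm(S)} holds almost surely, or that {\rm(G)} holds almost surely with a constant $\al$. Then
\begin{equation}\label{gs}
\tau_\PP(\delta B)=0,\qquad\tau_\PP(B^*\,\delta B)\ge0\qquad\text{for all }B\in\mathcal A .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step\/} 1. Fix $\om$ and $\La$, and write $\psi=\psi_\La^\om$. Regard functions on the orbit as diagonal operators. For $n\in\La^\circ$ put
\begin{equation}\label{hn}
\widehat h_n=V_n-\sqrt{w(n)}\,\bigl(a^*_{n+1/2}a_{n-1/2}+a^*_{n-1/2}a_{n+1/2}\bigr).
\end{equation}
This operator kills $v_Y$ if $n$ is not a corner. If $n$ is addable for $Y$, then by \eqref{flip} its matrix on the span of $v_Y$ and $v_{\si_nY}$ is
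$$
\begin{bmatrix}w(n)p_n&-\sqrt{w(n)}\\-\sqrt{w(n)}&1/p_n\end{bmatrix}.
$$
This matrix is nonnegative and annihilates $(1,\sqrt{w(n)}\,p_n)$. So $\widehat H=\sum_{n\in\La^\circ}\widehat h_n$ satisfies $\widehat H\ge0$ and $\widehat H\psi=0$. Consequently
\begin{equation}\label{fin}
([\widehat H,B]\psi,\psi)=0,\qquad (B^*[\widehat H,B]\psi,\psi)\ge0 .
\end{equation}

{\it Step\/} 2. The difference $U=\widehat H-H_\La$ is diagonal:
$$
U(Y)=\sum_{n\in\La^\circ}V_n-A\sum_{x\in Y}(x+\tfrac b2).
$$
Fix an interval $\La_0$ with $B\in\mathcal A_{\La_0}$, and let $\La$ contain a large neighborhood of $\La_0$ and of $0$. Let $m\in\La_0^\circ$ be addable. By Proposition \ref{sumrule},
$$
U\circ\si_m-U=-\sum_{n\notin\La^\circ}(V_n\circ\si_m-V_n).
$$
Put $\varepsilon_\La=\sum_{n\notin\La^\circ}V_n/n^2$, and use \eqref{far}. For any $Y$ and $Y'$ in the orbit which differ only inside $\La_0$, we get
$$
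|U(Y)-U(Y')|\le C\varepsilon_\La(Y),\qquad\varepsilon_\La(Y')\le C\varepsilon_\La(Y),
$$
where $C$ depends only on $\La_0$.

It follows that the matrix entries of $[U,B]$ and of $B^*[U,B]$ vanish outside such pairs. On such pairs they are at most $C_B\min(\varepsilon_\La(Y),\varepsilon_\La(Y'))$ in absolute value. The inequality $2\psi(Y)\psi(Y')\le\psi(Y)^2+\psi(Y')^2$ now gives
\begin{equation}\label{err}
|([U,B]\psi,\psi)|+|(B^*[U,B]\psi,\psi)|\le C'_B\sum\pi\,\varepsilon_\La .
\end{equation}

{\it Step\/} 3. By \eqref{mom}, $\EE V_n=2w(n)\EE p_n$. In situation (S) this is at most $2$, because $\EE p_n^2\le1$. In situation (G) we have $\sum\EE p_n=\al$. In both cases $\sum\EE V_n/(1+n^2)<\infty$, so $\EE\varepsilon_\La\to0$ as $\La\uparrow\Z'$. Take expectations in \eqref{fin} and \eqref{err} and pass to the limit.
\end{proof}

\section{Classification of Gibbs measures}\label{4}

\begin{lemma}\label{fermi}
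Let $\tau$ be a quasifree state with kernel $K$ which satisfies \eqref{gs}. Then there is $e\in[-\infty,+\infty]$ such that
$$
\one(h<e)\le K\le\one(h\le e).
$$
\end{lemma}

\begin{proof}
For finitely supported $f$ and $g$, take $B=a^*(f)a(g)$, where $a^*(f)=\sum f(x)a^*_x$ and $a(g)=\sum g(x)a_x$. Then
$$
\delta B=a^*(hf)a(g)-a^*(f)a(hg).
$$
The first relation in \eqref{gs} reads $(Khf,g)=(Kf,hg)$. Since $h$ is essentially selfadjoint, $K$ commutes with it. By Wick's formula, the second relation becomes
\begin{equation}\label{wick}
(Kg,g)\,((1-K)f,hf)\ge(Kg,hg)\,((1-K)f,f).
\end{equation}
This inequality extends to all $f$ and $g$ in the domain of $h$.

Suppose that for some real $t$ both $K\one(h>t)$ and $(1-K)\one(h<t)$ are nonzero. Then we can choose $g$ with $(Kg,hg)>t(Kg,g)$ and $f$ with $((1-K)f,hf)<t((1-K)f,f)$. This contradicts \eqref{wick}. So for each $t$ one of the two operators vanishes. Take $e=\inf\{t:K\one(h>t)=0\}$.
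\end{proof}

\begin{lemma}\label{frozen}
Let $w=w_{z,z'}$ and $A\ge2$. Let $K$ be as in Lemma \ref{fermi}, with $e$ finite.

{\rm(i)} If $A>2$ or $e<0$, then $\sum_{x>0}K(x,x)<\infty$.

{\rm(ii)} If $A>2$ or $e>0$, then $\sum_{x<0}(1-K(x,x))<\infty$.
\end{lemma}

\begin{proof}
We have $\sqrt{w(n)}=|n+\frac b2|+O(1/|n|)$. Hence, for finitely supported $f$ with support far from $0$,
$$
\Bigl|(hf,f)-\sum_xA(x+\tfrac b2)f(x)^2\Bigr|\le\sum_x\bigl(2|x+\tfrac b2|+O(1/|x|)\bigr)f(x)^2 .
$$
So in case (i) there are $x_0$ and $\eta>0$ such that the truncation $h_+$ of $h$ to $\{x>x_0\}$ satisfies $h_+\ge e+\eta$.

Let $\Pi$ be the operator of restriction to $\{x>x_0\}$. It maps the domain of $h$ into that of $h_+$, and $T=h_+\Pi-\Pi h$ is a bounded operator of rank one. Put $Q=\one(-M\le h\le e)$. The norm of $e^{-th_+}\Pi e^{th}Q$ is at most $e^{-\eta t}$. Integrating the derivative of this function, we get
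$$
\Pi Q=\int_0^\infty e^{-th_+}\,T\,e^{th}Q\,dt .
$$
Thus the Hilbert--Schmidt norm of $\Pi Q$ is at most $\|T\|/\eta$, for every $M$. This proves (i). For (ii), apply the same argument to $-h$ and $1-K$ on the left half-line.
\end{proof}

\begin{theorem}\label{class}
Let $w$ be a monic polynomial which is positive on $\Z$. Let $\PP$ be a $w$-Gibbs measure such that $X$ has infinitely many corners almost surely. Then one of the following holds:

{\rm(a)} $w=1$, and $\beta=\gamma=0$ almost surely;

{\rm(b)} $w=w_{z,z'}$, and almost surely $X$ is sparse and $\al=1$.

Suppose in addition that $\tau_\PP$ is quasifree, as is the case when $\PP$ is ergodic. Then its kernel is a discrete sine kernel in case {\rm(a)}, and it is $K^E_{z,z'}$ with $E\in\R$ in case {\rm(b)}.
\end{theorem}

\begin{proof}
The degree of $w$ is even, and by Proposition \ref{growth}(ii) it is $0$ or $2$. It suffices to prove (a) and (b) for ergodic $\PP$. Assertion (a) is Proposition \ref{growth}(iii).

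In degree $2$, $X$ is sparse by Proposition \ref{growth}(i), and $\al$ is constant by ergodicity. By Lemma \ref{qf} and Proposition \ref{ground}, Lemma \ref{fermi} applies to $\tau_\PP$. The level $e$ is finite, since otherwise $X$ would be empty or full. If $\al\ne1$, then $A>2$. Lemma \ref{frozen} then shows that $X$ has finitely many corners, which is a contradiction. This proves (b).

Now let $\tau_\PP$ be quasifree. By (a) or (b), Proposition \ref{ground} applies, and so does Lemma \ref{fermi}, again with $e$ finite. In case (a), $(hf)(x)=-f(x+1)-f(x-1)$. In case (b), $h=-D_{z,z'}$. Neither operator has eigenvalues, so the kernel is $\one(h<e)$. In case (a) this is a discrete sine kernel, and in case (b) it is $K^{-e}_{z,z'}$.
\end{proof}

\begin{proposition}\label{sides}
The measures $P^E_{z,z'}$ are pairwise distinct. Among them only $P^0_{z,z'}$ is two-sided.
\end{proposition}

\begin{proof}
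If $E<E'$, then $K^E_{z,z'}-K^{E'}_{z,z'}$ is a nonzero projection, so the one-point functions differ. For $E\ne0$, Lemma \ref{frozen} shows that one half-line carries finitely many corners. For $E=0$, (F3) implies that $X$ is sparse. Together with \eqref{var}, it also implies that there are infinitely many particles on the right and infinitely many holes on the left.
\end{proof}

\section{Local limits of orthogonal polynomial ensembles}\label{5}

Let $\PP_N$ be the ensemble $P_N$ marked as in Example \ref{ex-ope}. In Section \ref{6} we shall also add a frozen half-line of particles to $X$. In both cases there are functions $w_N$ such that, for each fixed $n$, relation \eqref{gibbs} holds with $w_N(n)>0$ for large $N$.

\begin{proposition}\label{limit}
Suppose that $\PP_N\to\PP$ weakly on $\Om$ and that $w_N\to w$ pointwise. Then $\PP$ is $w$-Gibbs. If $w>0$, then $K_N$ converges entrywise, and $\tau_\PP$ is quasifree with kernel $\lim K_N$.
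\end{proposition}

\begin{proof}
The functions $p_n$ and $q_n$ are continuous, and $\si_n$ is a homeomorphism. So \eqref{gibbs} passes to the limit for continuous $F$ with compact support, which is enough.

Let $w>0$ and $B\in\mathcal A$. Define $F_B^{(N)}$ as in Section \ref{3}, using $w_N$. The vector with coordinates $\sqrt{P_N(X)}$ is a wedge product of functions spanning the range of $K_N$. Therefore the $\PP_N$-expectation of $F^{(N)}_B$ is the value at $B$ of the quasifree state with kernel $K_N$. Now $F_B^{(N)}\to F_B$ uniformly on compact sets, and the second moments are bounded by \eqref{FB}. Hence these expectations tend to $\tau_\PP(B)$.
\end{proof}

\begin{lemma}\label{tight}
Suppose that $P_N\to P$ and that $P$ has infinitely many corners. Assume \eqref{R}, where $w$ has finitely many zeros in $\Z$. Then, along a subsequence and with suitable marks, $w_N\to w$ and $\PP_N$ converges weakly on $\Om$.
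\end{lemma}

\begin{proof}
Choose the constant $\kappa$ of Example \ref{ex-ope} so that $\EE\log c=0$. By the variance bound the marks are tight, so we may assume that $\PP_N\to\PP$. By \eqref{R}, $w_N=t_N(w+o(1))$ for some $t_N>0$.

There are integers $n$ and $n'$, not zeros of $w$, such that $n$ is addable with positive probability and $n'$ is removable with positive probability. By \eqref{mom},
\begin{equation}\label{bounds}
w_N(n)\le1/\EE_Np_n^2,\qquad w_N(n')\ge\EE_Nq_{n'}^2 .
\end{equation}
By Fatou's lemma both expectations stay away from $0$. So $t_N$ stays away from $0$ and $\infty$. Multiply the marks by $\sqrt{t_N}$ and pass to a further subsequence.
\end{proof}

\begin{proof}[Proof of parts {\rm(i)} and {\rm(ii)} of the Main Theorem]
By Lemma \ref{tight} and Proposition \ref{limit}, $P$ is the law of $X$ under a $w$-Gibbs measure $\PP$.

We first show that $w>0$ on $\Z$ if $P$ is two-sided. Suppose that $w(m)=0$. By \eqref{mom}, $m$ is almost surely not removable. Let $K$ be a symmetric kernel of $P$, and put $x=m-\frac12$. The probability that $m$ is removable is
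$$
(1-K(x,x))\,K(x+1,x+1)+K(x,x+1)^2 .
$$
So either $x\in X$ almost surely or $x+1\notin X$ almost surely.

In the first case $m-1$ is never addable. By \eqref{mom} it is never removable, so $x-1\in X$ almost surely. By induction, the whole half-line to the left of $m$ is occupied. In the second case, the same argument shows that the half-line to the right of $m$ is empty. Either conclusion contradicts two-sidedness.

Thus $w>0$ in both (i) and (ii). By Proposition \ref{limit}, $\tau_\PP$ is quasifree with kernel $\lim K_N$. Theorem \ref{class} identifies this kernel as a discrete sine kernel or as $K^E_{z,z'}$. Nontrivial discrete sine measures are two-sided, and Proposition \ref{sides} separates $E=0$ from $E\ne0$. The limit kernel is determined by $P$, so the whole sequence $K_N$ converges.
\end{proof}

\begin{proof}[Proof of Corollary A]
The reflection $x\mapsto-x$ replaces $r_N(n)$ by $1/r_N(-n)$. So we may assume that $\phi^-(0)\ne0$. Let $m\ge0$ be the order of vanishing of $\phi^+$ at $0$. By Hurwitz's theorem, near $0$ we have
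$$
\frac{\phi_N^+(s)}{\phi^-_N(s)}=\varphi_N(s)\prod_{j=1}^m(s-s_{j,N}),
$$
where $\varphi_N$ converges uniformly to a function that does not vanish at $0$.

Pass to a subsequence along which each $L_Ns_{j,N}$ converges in $\C\cup\{\infty\}$. Let $w$ be the monic polynomial whose roots are the finite limits. Then \eqref{R} holds with some complex constants $\kappa_N$. Since $r_N>0$, their arguments converge to a limit, and letting $n\to+\infty$ shows that this limit is $0$. So $\kappa_N$ can be replaced by $|\kappa_N|$. Apply part (i) of the Main Theorem.
\end{proof}

\section{Convergence to the Gamma kernel}\label{6}

In this section $w=w_{z,z'}$ and $h=-D_{z,z'}$.

\subsection{Identification of the limit points}
Consider an ensemble as in Theorem B(i), at first with arbitrary $k=k_N$. Add particles at all sites to the left of $-N$, and extend $K_N$ by the identity there. Then $X$ is a Maya diagram of charge $k$. Its canonical mark is $G=(u+N)^{-1}\prod e_x$, where the product is over the original particles.

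Put $\xi_N(n)=0$ for $n\le-N$ and for $n\ge N'$. By \eqref{sub}, the resulting measure $\PP_N$ is $(w\xi_N)$-Gibbs.

By \eqref{flip}, the canonical function of a Maya diagram is
$$
G(u)=\frac1{u-k}\bigl(1+|\la|u^{-2}+O(u^{-3})\bigr),\qquad u\to\infty .
$$
Therefore
\begin{equation}\label{kerov}
\sum p_n=1,\quad\sum np_n=k,\quad\sum w(n)p_n=|\la|+w(k),\quad\sum q_n=|\la| .
\end{equation}
It follows that
$$
w(u)G(u)=u+b+k+\sum\frac{w(n)p_n}{u-n},\qquad\frac1{G(u)}=u-k-\sum\frac{q_n}{u-n}.
$$
Add these and use $\EE_Nq_n=\xi_N(n)w(n)\EE_Np_n$. We obtain
\begin{equation}\label{nek}
\EE_N\Bigl[w(u)G(u)+\frac1{G(u)}\Bigr]=2u+b+\sum_n\frac{(1-\xi_N(n))\,w(n)\,\EE_Np_n}{u-n}.
\end{equation}
Since $\xi_N\le1$, this yields
\begin{equation}\label{ineq}
\EE_N\Img\Bigl[w(iy)G(iy)+\frac1{G(iy)}\Bigr]\le2y,\qquad y>0 .
\end{equation}

\begin{proposition}\label{subcrit}
For arbitrary $k_N$, every entrywise limit point of $K_N$ is $K^E_{z,z'}$ for some $E\in[-\infty,+\infty]$. If $E$ is finite, then $P^E_{z,z'}$ is concentrated on sparse configurations and is $w$-Gibbs with the canonical mark.
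\end{proposition}

\begin{proof}
We have $|G(iy)|\le1/y$. In particular $c\le1$, and the variance of $\log c$ is bounded. So along a subsequence, either $c\to0$ in probability or $\PP_N$ converges weakly on $\Om$.

Suppose that $c\to0$. By \eqref{ineq}, the expectation of $\Img(1/G(i))=c^{-1}|\sin\arg G(i)|$ is bounded. Hence $\sin\arg G(i)\to0$ in probability. Since $\arg G(i)=-\int_{[X]}(1+t^2)^{-1}dt$, the limit law of $X$ is concentrated on $\{\varnothing,\Z'\}$. It is tail trivial, so the limit kernel is $0$ or $1$. This is the case $E=\pm\infty$.

Suppose that $\PP_N\to\PP$. By Proposition \ref{limit}, $\PP$ is $w$-Gibbs and $\tau_\PP$ is quasifree with kernel $\lim K_N$. The bound $|G(iy)|\le1/y$ persists, so $X$ is sparse by Lemma \ref{sparse}.

In \eqref{ineq} the first term is bounded and the second is nonnegative. By Fatou's lemma the inequality therefore holds for $\PP$. By \eqref{im}, $\Img(1/G(iy))\ge y/\al$. Also, $y^{-1}\Img(w(iy)G(iy))$ tends boundedly to $\al$ as $y\to\infty$. Thus $\EE(\al+\al^{-1})\le2$, which means that $\al=1$ almost surely. Proposition \ref{ground} and Lemma \ref{fermi} now give $\lim K_N=K^E_{z,z'}$.
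\end{proof}

\subsection{The energy bound}
\begin{proof}[Proof of Theorem B{\rm(i)}]
We must show that $E=0$ in Proposition \ref{subcrit} when $k_N$ is bounded.

{\it Step\/} 1. Consider the operators \eqref{hn}, for all $n\in\Z$, on the span of all Maya diagrams of all charges, with canonical marks. Their sum $\widehat H$ is nonnegative. Let $\Pi_-$ be the coordinate projection onto $\Z'_-$. By \eqref{kerov}, the diagonal part of $\widehat H$ is
$$
\sum_nV_n=2|\la|+w(k)=w(0)+\sum_x(2x+b)\bigl(\one_X(x)-\one_{\Z'_-}(x)\bigr).
$$

Call $K'$ \emph{local} if $0\le K'\le1$ and $K'-\Pi_-$ has finitely many nonzero entries. For a local projection $K'$, the mean value of $\widehat H$ in the corresponding wedge product is
$$
\mathcal E(K')=w(0)+\tr h(K'-\Pi_-).
$$
Every local operator is a convex combination of local projections. Hence $\mathcal E(K')\ge0$ for all local $K'$.

{\it Step\/} 2. Evaluate $\widehat H$ on the vector $\sqrt{P_N}$ using the $2\times2$ matrices from the proof of Proposition \ref{ground}. Then use $(1-\sqrt\xi)^2\le1-\xi$, together with \eqref{mom} and \eqref{kerov}:
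\begin{align*}
\mathcal E(K_N)&=\sum_n\bigl(1-\sqrt{\xi_N(n)}\bigr)^2w(n)\,\EE_Np_n\\
&\le\EE_N\Bigl[\sum_nw(n)p_n-\sum_nq_n\Bigr]=w(k_N).
\end{align*}
So there is a constant $C$ such that $\tr h(K_N-K')\le C$ for all $N$ and all local $K'$.

{\it Step\/} 3. Let $F$ be the projection onto a finite-dimensional space of finitely supported vectors. Take first $K'=(1-F)K_N(1-F)$, and then $K'=1-(1-F)(1-K_N)(1-F)$. Put $L=hF+Fh-FhF$; this matrix has finitely many nonzero entries. We obtain $\tr K_NL\le C$ and $-\tr(1-K_N)L\le C$. In the limit,
\begin{equation}\label{test}
\tr K^E_{z,z'}L\le C,\qquad-\tr(1-K^E_{z,z'})L\le C .
\end{equation}
Finitely supported vectors form a core for $h$. So \eqref{test} holds for every finite rank projection $F$ whose range lies in the domain of $h$.

Recall that $K^E_{z,z'}=\one(h<-E)$. If $E<0$, choose $\eta>0$ with $2\eta\le-E$. The range of $\one(\eta<h<2\eta)$ is infinite-dimensional. Let $F$ project onto an $m$-dimensional subspace of it. Then
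$$
\tr K^E_{z,z'}L=\tr FhF\ge m\eta ,
$$
which contradicts \eqref{test} for large $m$. If $E>0$, use the range of $\one(-2\eta<h<-\eta)$, with $2\eta\le E$, and the second inequality. Hence $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem B{\rm(ii)}]
Add particles to the left of $-N$ as before. The ratios $r_N$ have the form \eqref{sub} with $\xi_N(n)\to1$, although $\xi_N$ may exceed $1$. The probability of the Maya diagram of $\la$ is proportional to
$$
\mathsf z(\la)\exp\Bigl(-N\sum_{x\in X\triangle\Z'_-}|V(x/N)|\Bigr).
$$
The empty partition has weight $1$, and $|\la|=O(N^2)$. By (F1) with $\xi=1-N^{-2}$, the sum of $\mathsf z(\la)$ over the possible $\la$ grows at most polynomially in $N$.

Choose $\eta>0$ such that $V$ is nondecreasing on $[-\eta,\eta]$, and put $N_1=\lfloor\eta N\rfloor$. The function $|V|$ is bounded below away from $0$. So the probability that $X\triangle\Z'_-$ is not contained in $(-N_1,N_1)$ is exponentially small. Conditioned on the complementary event, the ensemble satisfies the hypotheses of (i), with $N_1$ in place of $N$ and $N'$. Thus $P_N\to P^0_{z,z'}$. Convergence of the kernels follows from part (i) of the Main Theorem.
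\end{proof}

\subsection{The measures $P^E_{z,z'}$}
\begin{proposition}\label{exist}
For every real $E$, the measure $P^E_{z,z'}$ is a limit of orthogonal polynomial ensembles. It is concentrated on sparse configurations and is $w$-Gibbs with the canonical mark.
\end{proposition}

\begin{proof}
Take the z-measure with parameters $(z+k,z'+k,\xi)$ and shift it by $k$. By (F2), its kernel is $\one(D_{z,z',\xi}+(1-\xi)k>0)$.

Let $\xi\to1$, and choose $k=k(\xi)$ so that $(1-\xi)k\to-E$. The operators $D_{z,z',\xi}+(1-\xi)k$ converge to $D_{z,z'}-E$ on the common core of finitely supported vectors. The limit has no eigenvalues. So the kernels converge to $K^E_{z,z'}$, by \cite[Theorems VIII.24 and VIII.25]{RS}.

Now condition the shifted z-measure on $X\triangle\Z'_-\subset(-N,N)$. This gives an ensemble of the form \eqref{sub}, with $N+k$ particles and $\xi_N\equiv\xi$. Let $N\to\infty$ fast enough as $\xi\to1$. Then these ensembles converge to $P^E_{z,z'}$. It remains to apply Propositions \ref{subcrit} and \ref{sides}.
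\end{proof}

\begin{proof}[Proof of Theorem C]
By Example \ref{ex-z}, we have to describe the $w$-Gibbs measures on sparse configurations with $\al=1$. By Proposition \ref{exist}, every mixture of the $P^E_{z,z'}$ is such a measure.

Conversely, let $\PP$ be an ergodic measure of this kind. If $X$ had finitely many corners, $\PP$ would live on the Maya diagrams of some charge $k$. Its weights would be proportional to $\mathsf z(\la)$ with parameters $(z+k,z'+k)$. By (F1) these weights have infinite sum, which is impossible. So Theorem \ref{class} applies, and the law of $X$ is $P^E_{z,z'}$. Hence every measure in question is a mixture of the $P^E_{z,z'}$.

Apply this to $P^E_{z,z'}$ itself, and write its ergodic decomposition as $\int P^{E'}_{z,z'}\,\nu(dE')$. The state $\tau$ of the ergodic component $P^{E'}_{z,z'}$ has kernel $K^{E'}_{z,z'}$, by Theorem \ref{class}. The state of $P^E_{z,z'}$ has kernel $K^E_{z,z'}$, by the proof of Proposition \ref{subcrit}. Therefore $K^E_{z,z'}=\int K^{E'}_{z,z'}\,\nu(dE')$. Since the spectrum of $D_{z,z'}$ is $\R$, this forces $\nu=\delta_E$.

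So each $P^E_{z,z'}$ is ergodic and has infinitely many corners. Distinct ergodic measures with the same cocycle are disjoint. The last assertion of the theorem is Proposition \ref{sides}.
\end{proof}

\begin{proof}[Proof of part {\rm(iii)} of the Main Theorem]
The first assertion is Proposition \ref{exist}. For the second, let $P_N\to P^E_{z,z'}$, and mark $P_N$ so that $\EE\log c=0$.

The limit measure is quasi-invariant and has infinitely many particles and holes. So every finite pattern has positive probability. By \eqref{bounds}, each $w_N(n)$ stays away from $0$ and $\infty$. Pass to a subsequence along which $w_N\to\widetilde w>0$ and $\PP_N\to\PP$. By Proposition \ref{limit}, $\PP$ is $\widetilde w$-Gibbs.

Under $\PP$ the configuration is sparse, and $p_n$ is $\al$ times its canonical value. Compare the Gibbs relation for $\PP$ with that for $P^E_{z,z'}$, on test functions depending only on $X$. This gives
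$$
\widetilde w(n)\,\EE[\al^2\mid X]=w(n)\qquad\text{almost surely on the set where $n$ is addable.}
$$
Any two non-adjacent integers are both addable with positive probability. So $\widetilde w/w$ is constant. Thus $r_N(n)/r_N(0)\to w(n)/w(0)$ along the subsequence, and hence along the whole sequence.
\end{proof}

\section{Microscopic perturbations of the weight}\label{7}

\begin{proof}[Proof of Theorem D]
{\it Step\/} 1. The admissible pairs with sum $b$ are $z=\frac b2+t$, $z'=\frac b2-t$, where $t^2$ is real and smaller than $\operatorname{dist}(\frac b2,\Z)^2$. For such a pair,
$$
\sin\pi z\,\sin\pi z'=\sin^2(\pi b/2)-\sin^2(\pi t).
$$
As $t^2$ decreases from its upper bound to $-\infty$, this increases from $0$ to $\infty$. The product in \eqref{renorm} converges to a positive number. So \eqref{renorm} has a unique solution, up to order.

Put $\theta=w/w_{z,z'}$, so that $\theta(n)=1+O(n^{-2})$. By Euler's product for the sine, \eqref{renorm} says that $\prod_{n\in\Z}\theta(n)=1$. Hence $g(x)=1+O(1/|x|)$ at both ends of the lattice. Thus $\Psi$ is finite and positive on sparse configurations. Moreover,
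\begin{equation}\label{psi}
\Psi(\si_nX)=\theta(n)\,\Psi(X)\qquad\text{if $n$ is addable for $X$.}
\end{equation}

{\it Step\/} 2. We claim that $\Psi^{-1}$ is integrable for every determinantal measure with a symmetric kernel $K$ which is concentrated on sparse configurations.

By \eqref{var}, the partial sums of $\sum_{x\in X,\,x>0}1/x$ have variance at most twice their mean. The series converges almost surely. So Chebyshev's inequality gives $\sum_{x>0}K(x,x)/x<\infty$. By Hadamard's inequality, for every $C>0$,
$$
\EE\prod_{x\in X,\ x>0}(1+C/x)\le\prod_{x>0}\bigl(1+CK(x,x)/x\bigr)<\infty .
$$
The same holds for the holes on the left, which are determinantal with kernel $1-K$. The claim follows by the Cauchy--Schwarz inequality.

{\it Step\/} 3. Let $P$ be a two-sided limit point. By Lemma \ref{tight} and Proposition \ref{limit}, it is the law of $X$ under a $w$-Gibbs measure. Let $\PP$ be a two-sided ergodic component of this measure; almost every component is of this kind.

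By Proposition \ref{growth}(i), $X$ is sparse. By Lemma \ref{qf}, its law is determinantal. By Step 2 and \eqref{psi}, the measure $\Psi^{-1}\PP$ can be normalized to an ergodic $w_{z,z'}$-Gibbs measure, which is again two-sided. By Theorem \ref{class} and Proposition \ref{sides}, the law of $X$ under this measure is $P^0_{z,z'}$. So under almost every component the law of $X$ is $\const\cdot\Psi P^0_{z,z'}$, and the same is true of $P$.
\end{proof}

\end{document}
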